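\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remarks}[Theorem]{Remarks}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\Hdg}{{\rm Hdg}}
\newcommand{\et}{{\rm et}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
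\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{On the supersingular case of the Beauville--Catanese conjecture in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $<p$ which lifts to the Witt vectors. We prove that the line bundles of order prime to $p$ in any Hodge cohomology jump locus of $X$ form finitely many cosets of subgroups. If the Picard variety is supersingular, it follows that all jump loci are finite unions of torsion translates of abelian subvarieties. In cohomological degree $1$, and for surfaces, a lifting modulo $p^2$ suffices. We also give a liftable variety of dimension $2p+1$ with a non-linear jump locus.
\end{abstract}

\section*{Introduction}

To a smooth projective variety $X$ with Picard variety $P$ one attaches the closed subsets
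$$S^{a,b}_m=\{L\in P \mid \dim H^b(X,\Omega^a_X\otimes L)\ge m\}.$$
Over the complex numbers they are \emph{linear}, that is, they are finite unions of translates of abelian subvarieties by torsion points. M.~Green and R.~Lazarsfeld \cite{GL1}, \cite{GL2} showed that the components are translates of abelian subvarieties. That they contain torsion points was conjectured by A.~Beauville \cite{Be2} and F.~Catanese \cite{Ca}, and proved by C.~Simpson \cite{Si}.

\medskip

R.~Pink and D.~Roessler \cite{PR} gave an algebraic proof of the whole statement, and took up the problem in characteristic $p>0$. If $X$ lifts modulo $p^2$ and $\dim X\le p$, the theorem of Deligne and Illusie \cite{DI} implies that the jump loci of total Hodge cohomology are stable under multiplication by $p$. From this they derived partial analogues of the complex theorem when \emph{$P$ has no supersingular factor}. This hypothesis has been carried over to applications, such as Y.~Wang's work on irregular surfaces \cite{Wa}. The method cannot dispense with it. On a supersingular abelian variety over $\bar\FF_p$ some power of $p$ is a Frobenius endomorphism, so every subvariety is periodic under multiplication by $p$.

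Pink and Roessler also conjectured, for the same class of varieties, that a torsion line bundle $L$ and its powers $L^u$, with $u$ prime to the order of $L$, have total Hodge cohomology of the same dimension in each degree. H.~Esnault and A.~Ogus \cite{EO} proved this for $L$ of order $p$ and $X$ ordinary. For $\ell$-adic cohomology, linearity theorems in characteristic $p$ are due to H.~Esnault and M.~Kerz \cite{EK}. They do not apply to Hodge cohomology, which also depends on the torsion in crystalline cohomology.

\medskip

This leaves {\bf question 1}: let $X$ be a liftable variety whose dimension is small compared to $p$. Does linearity hold when $P$ is supersingular, or has supersingular factors?

\medskip

Suppose that $X$ lifts to the Witt vectors and that $\dim X<p$. We prove that if $P$ is supersingular, or more generally of $p$-rank $0$, then all the $S^{a,b}_m$ are linear. For arbitrary $P$, we prove that the Zariski closure of the set of points of $S^{a,b}_m$ of order prime to $p$ is linear. Both statements hold in any dimension if $a+b\le p-2$ (Theorem~\ref{main}). Some bound on the degree is necessary: a Kuga--Sato variety over a Shimura curve has a non-linear jump locus with $a+b=2p-1$ (Proposition~\ref{example}).

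The proof finds more symmetries of the jump loci than multiplication by $p$. We show that, for $L$ of order prime to $p$, the equality conjectured by Pink and Roessler holds whenever $u$ is a $c$-th power, where $c$ depends only on $X$. The Fontaine--Messing comparison theorem transports the question to $\bar\FF_p$-local systems on the generic fiber, and there one can use Serre's theorem on homotheties. The step from homotheties to linearity is modeled on work of S.~Lang \cite{La}, M.~Hindry \cite{Hi} and J.~Boxall \cite{Bo} on torsion points. In characteristic $0$, Galois symmetries of jump loci are already used in \cite{PR}.

\medskip

The comparison theorem needs a generic fiber, whereas Pink and Roessler only assume a lifting modulo $p^2$. Hence {\bf question 2}: is such a lifting enough?

\medskip

For $p\ge 3$ we show that it is enough if $a+b=1$, which is the degree of the original conjecture of Beauville and Catanese (Theorem~\ref{degree-one}), and in all degrees if $X$ is a surface (Corollary~\ref{surfaces}). The argument is independent of the previous one. The Verschiebung multiplies a polarization by $p$, so it cannot be birational at every step of a periodic cycle of subvarieties of positive dimension. This is a form of the height argument of M.~Raynaud, H.~Esnault and A.~Langer \cite[Theorem~6.2]{EL}. A non-trivial fiber of the Verschiebung is a family of connections on a fixed line bundle, and from it we extract a $1$-form whose zeros carry the cohomology (Proposition~\ref{form}). We then construct a pencil as in \cite{Be1}.

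\medskip

Two points are not settled here. We do not answer question 2 in degrees $\ge 2$ when $\dim X\ge 3$. And when the $p$-rank of $P$ is positive, we do not prove that every component of a jump locus is linear (see Remarks~\ref{remarks}).

\section{Preliminaries on jump loci}\label{s:prelim}

Let $k$ be an algebraically closed field of characteristic $p>0$. We write $W=W(k)$ and $W_2=W/p^2$. Let $X$ be a smooth connected projective $k$-variety of dimension $d$, and let $P=\Pic^0(X)_{\rm red}$. For a line bundle $L$ we set
$$H^n_\Hdg(L)=\bigoplus_{a+b=n}H^b(X,\Omega^a_X\otimes L),\qquad h^n(L)=\dim H^n_\Hdg(L),$$
and we denote by $h^{a,b}(L)$ the dimensions of the summands. The loci $S^n_m$ and $S^{a,b}_m$ in $P$ are defined by $h^n\ge m$ and $h^{a,b}\ge m$. They are closed.

\begin{Definition}
Let $Q$ be an abelian variety over $k$, and let $Q^{p'}\subset Q(k)$ be the group of torsion points of order prime to $p$. A closed subset $S\subset Q$ is \emph{linear} if it is a finite union of translates of abelian subvarieties by torsion points. Its \emph{tame part} $S^t$ is the Zariski closure of $S\cap Q^{p'}$.
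\end{Definition}

The set $S^t$ is linear if and only if $S\cap Q^{p'}$ is a finite union of cosets of subgroups of $Q^{p'}$. So the closed subsets with linear tame part are stable under finite intersections and under inverse images by homomorphisms.

\begin{Lemma}\label{periodic}
Let $S\subset Q$ be a closed subset such that $pS\subset S$.
\begin{itemize}
\item[1)] One has $p^eS=S^t$ for $e\gg 0$, and multiplication by $p$ permutes the irreducible components of $S^t$.
\item[2)] If $S^t$ is linear, so are the irreducible components of $S$ of maximal dimension.
\item[3)] If $Q$ has $p$-rank $0$, then $S=S^t$.
\end{itemize}
\end{Lemma}

\begin{proof}
The decreasing sequence of closed sets $p^eS$ becomes constant, say equal to $S^\infty$. Since $pS^\infty=S^\infty$, every component of $S^\infty$ is the image of a component, so the components are permuted. The periodic points of multiplication by $p$ on $Q$ are the points of $Q^{p'}$. Hence $S^t\subset S^\infty$.

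For the converse we use \cite[Theorem~5.1]{Fk}: if $g$ is a dominant endomorphism of a projective variety over an algebraically closed field, and $g^*H\otimes H^{-1}$ is ample for some line bundle $H$, then the periodic points of $g$ are dense. This applies to each component of $S^\infty$ and a power of $p$ preserving it, and proves 1).

If $Z$ is a component of $S$ of maximal dimension, then $p^eZ$ is a component of $S^t$, and $Z$ is a component of its inverse image under $p^e$. This gives 2). In 3), multiplication by $p$ is bijective on $Q$, so $p^eS=p^{e+1}S$ implies $S=pS$.
\end{proof}

The following standard use of semicontinuity separates the Hodge numbers.

\begin{Lemma}\label{separate}
Let $a+b=n$. If $(S^n_m)^t$ is linear for all $m$, then $(S^{a,b}_m)^t$ is linear for all $m$. If $S^n_m$ is linear for all $m$, then so is $S^{a,b}_m$.
\end{Lemma}

\begin{proof}
Let $Z$ be a component of $(S^{a,b}_m)^t$, and let $m'$ be the generic value of $h^n$ on $Z$. Choose a component $Z'$ of $(S^n_{m'})^t$ containing $Z$. The generic value of each $h^{i,n-i}$ on $Z'$ is at most its generic value on $Z$, and the sum of the former values is at least $m'$. So they are all the same as on $Z$. Thus $Z'\subset (S^{a,b}_m)^t$ and $Z=Z'$. The second assertion is proved in the same way.
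\end{proof}

Let $X'$ be the base change of $X$ by the Frobenius of $k$, and let $F:X\to X'$ be the relative Frobenius morphism. We use a prime for the base change of other objects as well, so that $F^*L'=L^p$. The pull-back by $F$ of a line bundle carries a canonical integrable connection $\nabla^{\rm can}$, and by Cartier descent the pair determines the line bundle.

Assume that $X$ lifts to $W_2$. By \cite[Th\'eor\`eme~2.1]{DI} there is an isomorphism
\begin{equation}\label{eq:DI}
\varphi=\sum\varphi^a:\ \bigoplus_{a<p}\Omega^a_{X'}[-a]\xrightarrow{\ \simeq\ }\tau_{<p}F_*\Omega^\bullet_X
\end{equation}
in the derived category of $\sO_{X'}$-modules. Let $R$ be a $k$-algebra and $\sN$ a line bundle on $X'_R$. If $n<p$ or $d<p$, tensoring with $\sN$ gives
\begin{equation}\label{eq:DIN}
\bigoplus_{a+b=n}H^b(X'_R,\Omega^a_{X'_R/R}\otimes\sN)\simeq H^n_\dR(X_R/R,(F^*\sN,\nabla^{\rm can})).
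\end{equation}
Taking $R=k$, $\sN=L'$ and using the Hodge to de Rham spectral sequence, one gets in the same range the inequality of \cite{PR}:
\begin{equation}\label{eq:PR}
h^n(L)\le h^n(L^p),\qquad\text{so that}\qquad pS^n_m\subset S^n_m .
\end{equation}

\section{A non-linear jump locus}\label{s:example}

We first show that a lifting to $W$ does not by itself imply linearity.

Choose an indefinite quaternion division algebra over $\QQ$ which is split at $p$. Let $C/k$ be a connected component of the corresponding Shimura curve, with full level structure of level prime to $p$. For large level, $C$ is a smooth projective curve of genus $g\ge 2$ carrying a universal abelian surface $\sA\to C$, and both lift to smooth projective $W$-schemes. The maximal order acts on $H^1_\dR(\sA/C)$ through the algebra of $2\times 2$ matrices over $\FF_p$. Hence $H^1_\dR(\sA/C)$, with its filtration and connection, is the sum of two copies of a bundle of rank $2$. The graded pieces of this bundle are line bundles $\omega$ and $\omega^{-1}$, and the Kodaira--Spencer map is an isomorphism $\omega^2\simeq\Omega^1_C$ (see \cite[\S 4]{DT}).

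\begin{Proposition}\label{example}
Let $\pi:X\to C$ be the $p$-fold fiber product of $\sA$ over $C$. Then $X$ has dimension $2p+1$ and lifts to a smooth projective $W$-scheme, and $S^{p,p-1}_m$ is not linear for some $m$.
\end{Proposition}

\begin{proof}
Consider the exterior algebra over $k$ on $x_1,\dots,x_{2p},y_1,\dots,y_{2p}$. Let $\Lambda^{a,b}$ be its part of degree $a$ in the $x_i$ and $b$ in the $y_i$. Let $\partial$ be the derivation of degree $0$ with $\partial x_i=y_i$ and $\partial y_i=0$. Then
$$R^b\pi_*\Omega^a_{X/C}=\omega^{a-b}\otimes\Lambda^{a,b},$$
and the graded Gauss--Manin connection is ${\rm id}\otimes\partial$. Up to sign it is the connecting map for the sequence
$$0\to\pi^*\Omega^1_C\otimes\Omega^{a-1}_{X/C}\to\Omega^a_X\to\Omega^a_{X/C}\to 0 .$$
So we have exact sequences
$$0\to\omega^{a-b+1}\otimes(\Lambda^{a-1,b}/\partial\Lambda^{a,b-1})\to R^b\pi_*\Omega^a_X\to\omega^{a-b}\otimes\ker(\partial|_{\Lambda^{a,b}})\to 0 .$$
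Set $r=\dim\ker(\partial|_{\Lambda^{p,p-1}})$ and $r'=\dim\Lambda^{p-1,p-1}/\partial\Lambda^{p,p-2}$. For a non-trivial $M\in\Pic^0(C)$ one has $H^1(C,\omega^2\otimes M)=H^1(C,\omega^3\otimes M)=0$. Hence $H^1(C,R^{p-2}\pi_*\Omega^p_X\otimes M)=0$, and the Leray spectral sequence gives
$$h^{p,p-1}(\pi^*M)=r'(g-1)+r\cdot h^0(C,\omega\otimes M).$$

Let $v\in\Lambda^{p,p-1}$ be the sum of all products $z_1\wedge\dots\wedge z_{2p-1}$ with $z_i\in\{x_i,y_i\}$ in which exactly $p-1$ factors are $y$'s. Each monomial of $\partial v$ is obtained $p$ times, with the same sign. So $\partial v=0$ and $r>0$.

Let $m=r'(g-1)+1$. Outside of the origin, the inverse image of $S^{p,p-1}_m$ under $\pi^*:\Pic^0(C)\to P$ is the theta divisor $\{M\mid h^0(\omega\otimes M)>0\}$. This divisor is irreducible and ample. As $g\ge2$, it is not a translate of an abelian subvariety. Therefore $S^{p,p-1}_m$ is not linear.
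\end{proof}

\section{Varieties which lift to the Witt vectors}\label{s:witt}

We use the following two theorems.

\begin{Theorem}\label{FM}
\emph{(Fontaine--Messing \cite{FM}; see also \cite[Theorem~5.3]{Fa})}
There is an exact additive functor ${\bf T}$ from Fontaine--Laffaille modules killed by $p$, with weights in $[0,p-2]$, to $\FF_p$-vector spaces, such that $\dim_{\FF_p}{\bf T}(M)=\dim_kM$ and the following holds. Let $\mathcal Y$ be a smooth projective $W$-scheme with special fiber $Y$ and geometric generic fiber $\mathcal Y_{\bar\eta}$, and let $n\le p-2$. Then $H^n_\dR(Y/k)$ is such a module, and there is an isomorphism
$${\bf T}(H^n_\dR(Y/k))\simeq H^n_\et(\mathcal Y_{\bar\eta},\FF_p),$$
functorial in $\mathcal Y$.
\end{Theorem}

\begin{Theorem}\label{Serre}
\emph{(Serre \cite{Se}; see \cite[Th\'eor\`eme~3]{Wi})}
Let $A$ be an abelian variety over a finitely generated field $K_0$ of characteristic $0$, and let $TA=\prod_\ell T_\ell A$. There is an integer $c_0\ge1$ such that, for every $u\in\hat\ZZ^\times$, some element of $\Gal(\bar K_0/K_0)$ acts on $TA$ as multiplication by $u^{c_0}$.
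\end{Theorem}

This is usually stated for number fields. In general one spreads $A$ out over a normal $\QQ$-variety. The image of $\Gal(\bar K_0/K_0)$ then contains the image of the Galois group of the residue field of any closed point.

\begin{Theorem}\label{main}
Assume that $X$ lifts to a smooth projective $W$-scheme. Let $n\ge 0$, and assume that $n\le p-2$ or that $\dim X<p$.
\begin{itemize}
\item[1)] There is an integer $c\ge1$ such that
$$h^n(L)=h^n(L^{u^c})$$
for every line bundle $L$ of finite order prime to $p$ and every integer $u$ prime to this order.
\item[2)] The tame parts of $S^n_m$ and of $S^{a,b}_m$, where $a+b=n$, are linear. The sets $p^eS^n_m$ for $e\gg0$, and the components of $S^n_m$ of maximal dimension, are linear.
\item[3)] If $P$ has $p$-rank $0$, in particular if $P$ is supersingular, then $S^{a,b}_m$ is linear for $a+b=n$ and all $m$.
\end{itemize}
\end{Theorem}

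\begin{proof}
We begin with 1), for $n\le p-2$. Let $\mathcal X$ be the lifting, and regard $\bar\FF_p$ as a subfield of $k$. A line bundle $L$ of order $\nu$ prime to $p$ defines a Galois \'etale covering $\pi:Y\to X$ with cyclic group $G$ of order $\nu$. It lifts uniquely to a $G$-covering $\mathcal Y\to\mathcal X$. For a character $\psi:G\to\bar\FF_p^\times$, let $L_\psi$ be the $\psi$-eigensheaf of $\pi_*\sO_Y$. Let $\sF_\psi$ be the $\psi$-eigensheaf of the direct image of the constant sheaf $\bar\FF_p$ under $\mathcal Y_{\bar\eta}\to\mathcal X_{\bar\eta}$. Both have rank $1$ and are multiplicative in $\psi$, and $L=L_\chi$ for some $\chi$. We claim that
\begin{equation}\label{eq:compare}
h^n(L_\psi)=\dim_{\bar\FF_p}H^n_\et(\mathcal X_{\bar\eta},\sF_\psi).
\end{equation}

The two sides are the multiplicities of $\psi$ in $H^n_\Hdg(Y,\sO_Y)$ and in $H^n_\et(\mathcal Y_{\bar\eta},\FF_p)\otimes\bar\FF_p$. Both are constant on the finite orbit $\{\psi,\psi^p,\psi^{p^2},\dots\}$. For the left side this follows from \eqref{eq:PR}, and for the right side from the fact that the representation is defined over $\FF_p$. So it is enough to compare their sums over the orbit. Let $\epsilon\in\FF_p[G]$ be the idempotent of the orbit. By \eqref{eq:DIN} for $Y$, the Hodge to de Rham spectral sequence of $Y$ degenerates in degree $n$. Hence the first sum is $\dim_k\epsilon H^n_\dR(Y/k)$. The second is $\dim_{\FF_p}\epsilon H^n_\et(\mathcal Y_{\bar\eta},\FF_p)$. As $\epsilon$ has coefficients in $\FF_p$, it is an endomorphism of the Fontaine--Laffaille module $H^n_\dR(Y/k)$. So the sums agree by Theorem~\ref{FM}, which proves \eqref{eq:compare}.

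The variety $\mathcal X_{\bar\eta}$ descends to a variety $X_0$, with a rational point, over a finitely generated field $K_0$. Its fundamental group and its \'etale cohomology are those of $X_0\otimes\bar K_0$. Let $\Pi$ be the abelianized fundamental group. It is a finitely generated $\hat\ZZ$-module, and its quotient by the finite torsion subgroup is $TA$, where $A$ is the Albanese variety of $X_0$. The automorphisms of $\Pi$ which induce the identity on $TA$ form a finite group. Let $c_1$ be its exponent, let $c_0$ be as in Theorem~\ref{Serre}, and put $c=c_0c_1$. This number does not depend on $L$.

If $\sigma\in\Gal(\bar K_0/K_0)$ acts on $TA$ as $u^{c_0}$, then $\sigma^{c_1}$ acts on $\Pi$ as $u^c$. It follows that, for every $u\in\hat\ZZ^\times$, the sheaf $\sF_\chi^{\otimes u^c}$ is the pull-back of $\sF_\chi$ by an automorphism of the scheme $X_0\otimes\bar K_0$. The two sheaves therefore have isomorphic cohomology. Since $\hat\ZZ^\times\to(\ZZ/\nu)^\times$ is onto, \eqref{eq:compare} gives 1) for $n\le p-2$.

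If $d=\dim X<p$, this covers all $n<d$. Serre duality gives $h^n(L)=h^{2d-n}(L^{-1})$, which covers $n>d$. By Riemann--Roch, $\sum(-1)^nh^n(L)$ is the same for all torsion line bundles, and this covers $n=d$.

\medskip

The group $\hat\ZZ^\times$ acts on $P^{p'}$, and by 1) its subgroup of $c$-th powers preserves $S^n_m\cap P^{p'}$. By Lemma~\ref{homothety} below, $(S^n_m)^t$ is linear. The remaining assertions of 2) and 3) follow from \eqref{eq:PR} and Lemmas \ref{periodic} and \ref{separate}.
\end{proof}

The next lemma combines Boxall's use of translations by torsion points \cite{Bo} with Lang's use of multiplication maps \cite{La}.

\begin{Lemma}\label{homothety}
Let $Q$ be an abelian variety over $k$ and let $S\subset Q$ be closed. Assume that $\Sigma=S\cap Q^{p'}$ is stable under $\Gamma=\{u^c\mid u\in\hat\ZZ^\times\}$ for some $c\ge1$. Then $S^t$ is linear.
\end{Lemma}

\begin{proof}
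We use induction on $\dim Q$, and we may assume that $S=S^t$. Then $\Sigma$ is dense in every component of $S$. Suppose that some component is not linear.

We first show that a non-linear component $Z$ has finite stabilizer. Otherwise $Z$ is invariant under an abelian subvariety $B\neq0$. The set $S_B=\{x\mid x+B\subset S\}$ is closed, $B$-invariant, and contains $Z$. A point $x\in Q^{p'}$ lies in $S_B$ if and only if $x+B^{p'}\subset\Sigma$, so $S_B\cap Q^{p'}$ is $\Gamma$-stable. As $Q^{p'}\to(Q/B)^{p'}$ is onto, the induction hypothesis applies to $S_B/B$. Hence $Z/B$ lies in a torsion translate of an abelian subvariety contained in $S_B/B$. The inverse image of this translate is irreducible, contains $Z$ and lies in $S$. So it equals $Z$, a contradiction.

Let $S_0$ be the union of the sets $\gamma x+B$, where $\gamma\in\Gamma$ and $x+B$, with $x\in\Sigma$, runs over the linear components of $S$. This union is finite and contained in $S$, and $S_0\cap Q^{p'}$ is $\Gamma$-stable. It contains no non-linear component. Let $\sZ$ be the set of those non-linear components which have the largest dimension, say $\delta>0$. For $Z\in\sZ$ the set $\Sigma_Z=(Z\cap\Sigma)\setminus S_0$ is dense in $Z$, and $\Gamma\Sigma_Z$ lies in the union of the non-linear components. Consequently:
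\begin{itemize}
\item[$(*)$] if $g:Q\to Q$ is a finite morphism, and $g(x)\in\Gamma x$ for all $x$ in a dense subset of $\Sigma_Z$, then $g(Z)\in\sZ$.
\end{itemize}

Fix a prime $\ell\ne p$ and an integer $r\ge1$ such that all elements of $1+\ell^r\ZZ_\ell$ are $c$-th powers. Let $Z\in\sZ$. Since its stabilizer is finite, there are only finitely many $y$ with $Z+y\in\sZ$. Choose $e\ge1$ such that none of them has order $\ell^e$. For $x\in Q^{p'}$ denote by $x_\ell$ its $\ell$-primary part. Suppose that $x_\ell$ has order $\ell^v$ with $v\ge r+e$. The element of $\Gamma$ with component $1+\ell^{v-e}$ at $\ell$ and $1$ elsewhere sends $x$ to $x+y$, where $y$ has order $\ell^e$. There are finitely many such $y$, so by $(*)$ these $x$ are not dense in $\Sigma_Z$.

Therefore $x_\ell$ takes a constant value $t$ on a dense subset of $\Sigma_Z$. On this subset, the element of $\Gamma$ with component $1$ at $\ell$ and $\ell^c$ elsewhere acts by $x\mapsto t+\ell^c(x-t)$. By $(*)$ a translate of $\ell^cZ$ belongs to $\sZ$. This holds for each member of the finite set $\sZ$. So there are $Z\in\sZ$, a power $q>1$ of $\ell$, and a point $y$ such that $g(x)=qx+y$ maps $Z$ onto itself.

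The morphism $g^j:Z\to Z$ is unramified. It multiplies the numerical class of a polarization of $Q$ by $q^{2j}$, so its degree is $q^{2j\delta}$. Its geometric generic fiber thus has $q^{2j\delta}$ points. They differ by $q^j$-torsion points $w$ of $Q$, and each such $w$ satisfies $Z+w=Z$. As $j$ is arbitrary, the stabilizer of $Z$ is infinite, a contradiction.
\end{proof}

\begin{Remarks}\label{remarks}
\begin{itemize}
\item[1)] The crystalline cohomology of $X$ and of its coverings may have torsion. So the loci in Theorem~\ref{main} need not be specializations of the jump loci of the generic fiber, and the theorem cannot be obtained by specializing the complex one.
\item[2)] Let $Z$ be any component of $S^n_m$. Theorem~\ref{main} says that $p^eZ$ lies in a linear subset of $S^n_m$ for large $e$. If the $p$-rank of $P$ is positive, $p^eZ$ need not be a component of $(S^n_m)^t$, and in that case we do not know whether $Z$ is linear.
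\end{itemize}
\end{Remarks}

\section{Fibers of the Verschiebung and $1$-forms}\label{s:forms}

In this section $p\ge3$ and $X$ is a surface which lifts to $W_2$. Thus \eqref{eq:DIN} holds in all degrees.

Pull-back by $F$ defines an isogeny $V:P'\to P$. Its composite with the relative Frobenius $P\to P'$, $L\mapsto L'$, is multiplication by $p$, so $V$ is the Verschiebung. Let $H$ be a symmetric ample line bundle on $P$. Both $V^*H$ and $(H')^{p}$ pull back to $H^{p^2}$ on $P$. So, as in the proof of \cite[Theorem~6.2]{EL}, one has the numerical equivalence
\begin{equation}\label{eq:height}
V^*H\equiv (H')^{p}.
\end{equation}

We also need that \eqref{eq:DI} respects products. Let
$$\mu:\Omega^1_{X'}[-1]\otimes\Omega^1_{X'}[-1]\to F_*\Omega^\bullet_X$$
be $\varphi^1\otimes\varphi^1$ followed by the product of the de Rham complex. By definition, $\varphi^2$ is the composite of $\mu$ with the section $\alpha\wedge\beta\mapsto\frac12(\alpha\otimes\beta-\beta\otimes\alpha)$. The product is graded commutative, so $\mu$ vanishes on the direct summand of symmetric tensors. Hence $\mu=\varphi^2\circ\wedge$. Compatibility with $\varphi^0$ is just $\sO_{X'}$-linearity.

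\begin{Proposition}\label{form}
Let $T\subset P$ be an irreducible closed subset of positive dimension such that $p^rT=T$ for some $r\ge1$. Then there are an integer $i\ge0$ and a dense open subset $U\subset p^iT$ with the following property. For every $L\in U(k)$ there is a non-zero $\theta\in H^0(X,\Omega^1_X)$ such that
$$\dim\HH^1(X,(\Omega^\bullet_X\otimes L,\theta\wedge))=h^1(L).$$
\end{Proposition}

\begin{proof}
Put $T_i=p^iT$ for $i\in\ZZ/r$, with its reduced structure. Then $V(T_i')=T_{i+1}$.

\medskip

\emph{Step 1: general points.} Using the cup product, define
$$A(L)=\ker\big(H^1_\Hdg(\sO_X)\to\Hom(H^1_\Hdg(L),H^2_\Hdg(L))\big).$$
For an integrable connection $\nabla$ on $L$, define $A(L,\nabla)\subset H^1_\dR(X/k)$ in the same way with de Rham cohomology. Let $\mathcal P$ be a Poincar\'e bundle on $X\times P$. Choose a dense open $U_i\subset T_i$ over which the higher direct images of all $\Omega^a_X\otimes\mathcal P|_{X\times T_i}$ are locally free and commute with base change, and on which $\dim A(L)$ is constant. Since $V$ is finite, $U^\circ_{i+1}=U_{i+1}\setminus V(T_i'\setminus U_i')$ is dense and open in $T_{i+1}$.

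Let $L\in U^\circ_{i+1}$, let $N\in T_i'$ be a point over $L$, and write $(L,\nabla)=(F^*N,\nabla^{\rm can})$. Then $N\in U_i'$, and by \eqref{eq:DIN}
$$h^n(N)=\dim H^n_\dR(L,\nabla)\le h^n(L).$$
So the generic value of $h^n$ on $T_i$ does not decrease with $i$. As $i$ runs over $\ZZ/r$, it is constant. Hence the Hodge to de Rham spectral sequence of $(L,\nabla)$ degenerates at $E_1$, as does that of $(\sO_X,d)$.

It follows that $\gr A(L,\nabla)\subset A(L)$, where $\gr$ refers to the Hodge filtration. Since $\varphi$ respects products, $A(L,\nabla)\simeq A(N)$. So the generic value of $\dim A$ on $T_i$ does not decrease with $i$ either, and it is constant. Thus $\gr A(L,\nabla)=A(L)$. In particular,
\begin{equation}\label{eq:strict}
H^0(X,\Omega^1_X)\cap A(L)\subset A(L,\nabla).
\end{equation}

\medskip

\emph{Step 2: a family of connections.} By \eqref{eq:height},
$$\deg(V:T_i'\to T_{i+1})\cdot\deg_HT_{i+1}=p^{\dim T}\deg_HT_i .$$
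Taking the product over $\ZZ/r$, we find an $i$ for which $V:T_i'\to T_{i+1}$ has degree $>1$. We fix it and distinguish two cases.

Suppose that this morphism is separable. Then its general fiber has two points which differ by a non-zero element $y$ of the finite group $(\ker V)(k)$. For one such $y$ we must have $T_i'+y=T_i'$. The point $y$ has order $p$. For $L$ and $N$ as in Step 1, the points $N+jy$, $j\in\FF_p$, define a closed immersion of $\Spec R$ into the fiber over $L$, where $R=k[s]/(s^p-s)$ and $s=j$ at $N+jy$.

Suppose that it is inseparable. Then $k(T_i')$ is purely inseparable of degree $p$ over a subfield containing $k(T_{i+1})$. So on a dense open subset of $T_i'$ the morphism factors through a covering of the form $z^p=w$. Hence, for general $L\in U^\circ_{i+1}$, the fiber over $L$ contains a closed subscheme $\Spec R$ with $R=k[s]/(s^p)$. Let $N$ be its closed point.

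In both cases $\Spec R\subset U_i'$, and $1,s,\dots,s^{p-1}$ is a basis of $R$. Let $\sN$ be the corresponding line bundle on $X'_R$. As $V$ is constant on $\Spec R$, we have
$$(F^*\sN,\nabla^{\rm can})\simeq\Big(L\otimes_kR,\ \nabla_R=\nabla+\sum_{j=1}^{p-1}s^j\theta_j\Big),\qquad\theta_j\in H^0(X,\Omega^1_X).$$
In the separable case $\theta_j=0$ for $j\ge2$, and $\theta_1$ is given by $(F^*y,\nabla^{\rm can})=(\sO_X,d+\theta_1)$. In both cases Cartier descent shows that $\theta=\theta_1$ is non-zero. Indeed, $y\ne0$ in the first case, and $\sN$ is not constant modulo $s^2$ in the second.

\medskip

\emph{Step 3: the differentials.} By \eqref{eq:DIN} and the choice of $U_i$, the $R$-module $H^n_\dR(L\otimes R,\nabla_R)$ is free of rank $h^n(N)=h^n(L)$. The Hodge to de Rham spectral sequence of $\nabla_R$ has $E_1^{a,b}=H^b(X,\Omega^a_X\otimes L)\otimes R$. Comparing lengths, we see that it degenerates at $E_1$.

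The vanishing of $d_1$ implies that each $\theta_j$ acts by zero on the Hodge cohomology of $L$. Let $\xi$ be a \v Cech $1$-cocycle with values in $L$, for an affine covering, and let $\delta$ be the \v Cech differential. We can choose $0$-cochains $\beta_j$ with values in $\Omega^1_X\otimes L$ such that
$$\delta\beta_0=\nabla\xi,\qquad\delta\beta_j=\theta_j\xi\quad(j\ge1),$$
and we take $\beta_j=0$ for $j\ge 2$ in the separable case. The vanishing of $d_2$ says that the element $\nabla_R(\sum s^j\beta_j)$ of $H^0(X,\Omega^2_X\otimes L)\otimes R$ is zero. Since $p\ge3$, its coefficients of $1$ and of $s^2$ give
\begin{equation}\label{eq:second}
\nabla\beta_0=0,\qquad\theta\wedge\beta_1+(\nabla\beta_2+\theta_2\wedge\beta_0)=0 .
\end{equation}

So $\xi$ and $\beta_0$ define a class in $H^1_\dR(L,\nabla)$. Its product with $\theta_2$ is represented, up to signs, by $(\theta_2\xi,\theta_2\wedge\beta_0)$. Modifying this cocycle by the coboundary of $\beta_2$, we represent the product, up to sign, by the global $2$-form $\nabla\beta_2+\theta_2\wedge\beta_0$. But $\theta_2\in A(L)$, so the product is zero by \eqref{eq:strict}. By degeneration, $H^0(X,\Omega^2_X\otimes L)$ injects into $H^2_\dR(L,\nabla)$. Hence this $2$-form vanishes, and \eqref{eq:second} gives $\theta\wedge\beta_1=0$.

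Now consider the spectral sequence of the complex $(\Omega^\bullet_X\otimes L,\theta\wedge)$ which starts with the Hodge cohomology of $L$. We have seen that $d_1=0$. The differential $d_2:H^1(X,L)\to H^0(X,\Omega^2_X\otimes L)$ sends the class of $\xi$ to $\pm\theta\wedge\beta_1=0$. So all terms of total degree $1$ survive.
\end{proof}

\section{Varieties which lift modulo $p^2$}\label{s:w2}

By a \emph{pencil} we mean a morphism $f:X\to C$ onto a smooth projective curve with $f_*\sO_X=\sO_C$. If $B\subset P$ is an abelian subvariety, we denote by $q_B:X\to\hat B$ the composite of an Albanese morphism with the dual of the inclusion. Then $q_B^*\Pic^0(\hat B)=B$. An integral curve in $X$ is contracted by $q_B$ if and only if all line bundles in $B$ are trivial on its normalization.

\begin{Theorem}\label{degree-one}
Assume that $p\ge3$ and that $X$ lifts to $W_2$. Let $m\ge1$.
\begin{itemize}
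\item[1)] Every component of $(S^1_m)^t$ of positive dimension is a torsion translate of $f^*\Pic^0(C)$ for some pencil $f:X\to C$.
\item[2)] The tame parts of $S^1_m$, $S^{1,0}_m$ and $S^{0,1}_m$ are linear. If $P$ has $p$-rank $0$, these loci are themselves linear.
\end{itemize}
\end{Theorem}

\begin{proof}
Isolated points of a tame part are torsion. So 2) follows from 1), from \eqref{eq:PR}, and from Lemmas \ref{periodic} and \ref{separate}. Assertion 1) is clear for curves, where $h^1$ is constant on $P\setminus\{0\}$. Let $T$ be a component of $(S^1_m)^t$ of positive dimension.

\medskip

Assume first that $X$ is a surface. By Lemma~\ref{periodic}, $T$ is periodic under multiplication by $p$, and it suffices to prove 1) for one of the components $p^iT$. Let $K$ be an algebraically closed field of infinite transcendence degree over $k$. We apply Proposition~\ref{form} to $X_K$ and $T_K$. After replacing $T$ by some $p^iT$, we get a point $L\in T(K)$ which is generic over $k$, and a non-zero $1$-form $\theta$ on $X_K$, such that $\HH^1(\Omega^\bullet\otimes L,\theta\wedge)$ has dimension $h^1(L)\ge m$. As $L$ is not defined over $k$, it is not torsion.

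Let $D$ be the divisorial part of the zero scheme of $\theta$. The complex $(\Omega^\bullet,\theta\wedge)$ has no cohomology sheaf in degree $0$, and its cohomology sheaf in degree $1$ is $\sO(D)/\sO$. So for every line bundle $N$ on $X_K$,
\begin{equation}\label{eq:koszul}
h^0(N(D)/N)=\dim\HH^1(\Omega^\bullet\otimes N,\theta\wedge)\le h^1(N),
\end{equation}
with equality for $N=L$.

Let $E\le D$ be a minimal effective divisor with $H^0(L(E)/L)=H^0(L(D)/L)$. It is non-zero. By minimality, $L(E)|_\Delta$ has a non-zero section for every integral component $\Delta$ of $E$. So $E\cdot\Delta\ge0$, and $E$ is nef. By Raynaud's vanishing theorem \cite[Corollaire~2.8]{DI}, a nef line bundle $N$ with $N^2>0$ on a $W_2$-liftable surface satisfies $H^0(\Omega^1\otimes N^{-1})=0$. Since $\theta$ is a section of $\Omega^1(-E)$, we get $E^2=0$. Hence $E\cdot\Delta=0$, and $L(E)|_\Delta$ is trivial, for every $\Delta$.

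Let $E_0$ be a connected component of $E$. Let $G\subset P(K)$ be the closed subgroup of line bundles which are trivial on the normalizations of all components of $E_0$, and let $B$ be its identity component. We claim that some pencil on $X_K$ contracts $E_0$.

If $B\ne0$, then $q_B$ is not constant and contracts $E_0$. Its image is a curve, since otherwise the Hodge index theorem would give $E_0^2<0$. Its Stein factorization is the required pencil.

Suppose that $B=0$, so that $G$ is finite. If $E_0$ were defined over $k$, then $G$ would contain the infinitely many points $L^\tau\otimes L^{-1}$, $\tau\in\Aut(K/k)$. So the support of $E_0$ has infinitely many conjugates. The conjugates of $E_0$ are connected, nef and algebraically equivalent to each other, with intersection number $0$. Hence their supports are equal or disjoint. Choose conjugates $E_1,E_2,\dots$ disjoint from $E_0$ and from each other. The line bundles $\sO(E_j-E_1)$ lie in $G$, so two of the $E_j$ are linearly equivalent. They define a morphism onto $\PP^1$ which contracts $E_0$. This proves the claim.

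Let $f:X_K\to C$ be such a pencil. As $E_0^2=0$, Zariski's lemma shows that $E_0$ is a rational multiple of a fiber. So $\sO(E_0)$, and therefore $L$, is torsion on each component of $E_0$. Thus $L^\nu\in B$ for some $\nu\ge1$, and in particular $B\neq0$. The morphism $q_B$ contracts a whole fiber of $f$, hence all fibers, and so it factors through $f$. This gives $B\subset f^*\Pic^0(C)$, and the opposite inclusion is clear. By Chow's rigidity theorem the abelian subvariety $B\subset P_K$ is defined over $k$. So is $f$, which is the Stein factorization of $q_B$.

The other connected components of $E$ do not meet $E_0$, so they also lie in fibers of $f$. Hence every $M\in B(K)$ is trivial on the scheme $E$. By \eqref{eq:koszul},
$$h^1(L\otimes M)\ge h^0((L\otimes M)(E)|_E)=h^0(L(E)|_E)=h^1(L)\ge m .$$
Since $L$ is generic in $T$ over $k$, we conclude that $T+B\subset S^1_m$ and $\nu T\subset B$. Choose $x\in T\cap P^{p'}$. Then $T\subset x+B\subset(S^1_m)^t$, so $T=x+B$. This proves 1) for surfaces.

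\medskip

Now let $d\ge3$. We use induction on $d$. Let $H$ be an ample line bundle on $X$, and let $Y\in|H^{pj}|$ be a smooth divisor. We take $j$ so large that $H^1(X,H^{pj})=0$ and
$$H^b(X,\Omega^a_X\otimes L(-Y))=H^b(X,L(-2Y))=0$$
for all $b<d$, all $a$ and all $L\in P$. The $p$-th power of a line bundle lifts to the given $W_2$-lifting of $X$, and by the first condition so does the equation of $Y$. Hence $Y$ lifts to $W_2$. The second condition gives $H^b(Y,L(-Y)|_Y)=0$ for $b\le1$. The restriction and conormal sequences now show that
$$H^1_\Hdg(X,L)\simeq H^1_\Hdg(Y,L|_Y)\qquad\text{for all }L\in P.$$
So $S^1_m$ is the inverse image of $S^1_m(Y)$ under the restriction homomorphism $\rho$ of Picard varieties. Moreover, $\rho$ is injective on points, because $H^0(X,L)=H^0(Y,L|_Y)$.

By induction $(S^1_m)^t$ is linear, so $T=x+B$ with $x\in P^{p'}$ and $B\ne0$ an abelian subvariety. Again by induction, there is a pencil $g:Y\to C_1$ such that
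$$\rho(T)\subset\rho(x)+g^*\Pic^0(C_1)\subset S^1_m(Y).$$
Thus $q_B|_Y$ factors through $g$. If $N$ is the pull-back to $X$ of an ample line bundle on $\hat B$, it follows that $N^2\cdot Y\cdot H^{d-3}=0$. So $q_B(X)$ is a curve. Let $f:X\to C$ be the Stein factorization of $q_B$. Then $B\subset f^*\Pic^0(C)$, and $f|_Y$ factors through $g$. Hence
$$T\subset x+f^*\Pic^0(C)\subset(S^1_m)^t,$$
and the first inclusion is an equality.
\end{proof}

\begin{Corollary}\label{surfaces}
Let $p\ge3$ and let $X$ be a surface which lifts to $W_2$. Then the tame parts of all the $S^{a,b}_m$ are linear. If $P$ has $p$-rank $0$, in particular if $P$ is supersingular, then all the $S^{a,b}_m$ are linear.
\end{Corollary}

\begin{proof}
By \eqref{eq:PR} and Lemmas \ref{periodic} and \ref{separate}, it suffices to show that all $(S^n_m)^t$ are linear. This is clear for $n=0,4$. For $n=1,3$ it follows from Theorem~\ref{degree-one} and Serre duality. For non-trivial $L\in P$, the constancy of the Euler characteristic gives
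$$h^2(L)=e+h^1(L)+h^1(L^{-1}),$$
with $e$ independent of $L$. So, outside of the origin, $S^2_m$ is a finite union of sets $S^1_i\cap(-S^1_j)$, and these have linear tame part.
\end{proof}

\end{document}
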